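\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Cocycles over higher-rank abelian actions]
{A short proof of Ram\'\i rez's theorems on cocycles over higher-rank abelian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem*{thmCp}{Theorem C$'$}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\G}{\Gamma}
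\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Ram\'\i rez proved that smooth real cocycles are smoothly cohomologous to constants for two families of $\RR^2$-actions on quotients of semisimple Lie groups. One family is generated by a nilpotent and a semisimple element, the other by nilpotent elements of two commuting copies of $\Sl(2,\RR)$. We give a short proof for both. It combines the mean ergodic theorem with one inequality, which we derive from the commutation relations of $\Sl(2,\RR)$ and the spectral gap. It uses no irreducible representations, invariant distributions or subelliptic regularity. It also removes the hypotheses of cocompactness and of nontrivial projection to each simple factor.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the work of F. Ram\'\i rez \cite{R} on smooth $\RR$-valued cocycles over $\RR^2$-actions on $G/\G$, where $G$ is a semisimple Lie group and $\G$ is a lattice. Our aim is a short proof of his theorems that does not depend on the analysis he imports from \cite{FF}, \cite{M} and \cite{KS}.

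Katok and Spatzier \cite{KS2} established cocycle rigidity for the standard Anosov actions of higher-rank abelian groups. They first produce a transfer function as a distribution, and then differentiate it along the stable and unstable foliations. A subelliptic regularity theorem \cite{KS} supplies the remaining directions.

For unipotent flows the basic work is that of Flaminio and Forni \cite{FF}. In each irreducible unitary representation of $\PSL(2,\RR)$ they classified the distributions invariant under the horocycle flow, and they solved the cohomology equation with Sobolev estimates. Building on this, Mieczkowski \cite{M} proved cocycle rigidity for two $\RR^2$-actions on irreducible quotients of $\SL(2,\RR)\times\SL(2,\RR)$.

Ram\'\i rez extended these results to general semisimple groups. When $G$ is connected, noncompact and simple, with finite center and Lie algebra $\g$, his theorems are the following.

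\begin{thmAp}
Let $\G$ be cocompact. Let $U\neq 0$ and $X$ be commuting elements of $\g$, with $U$ nilpotent, $X$ semisimple, and some eigenvalue of $\ad X$ off the imaginary axis. Then every smooth real cocycle over the $\RR^2$-action that they generate on $G/\G$ is smoothly cohomologous to a constant.
\end{thmAp}

\begin{thmBp}
Let $\G$ be any lattice, and let $G$ contain a product of two finite covers of $\SL(2,\RR)$. Then the same conclusion holds for the $\RR^2$-action generated by the upper unipotent subgroups of the two factors.
\end{thmBp}

\begin{thmCp}
In the setting of Theorem B$'$, the conclusion also holds for a maximal unipotent subgroup of $G$ containing these two subgroups.
\end{thmCp}

The proof of Theorem A$'$ in \cite{R} decomposes $L^2(G/\G)$ into irreducible representations, shows that the obstructions of \cite{FF} vanish, and assembles an $L^2$ solution. Smoothness comes from a Liv\v{s}ic argument and \cite{KS}. The proof of Theorem B$'$ applies Mieczkowski's theorem to a family of conjugate subgroups and again ends with \cite{KS}. Later, Wang \cite{W1} obtained smooth solutions with tame estimates for pairs of root vectors in $\Sl(n,\RR)$, by means of Mackey theory for semidirect products. Twisted and discrete versions appear in \cite{W2} and \cite{TW}. These arguments also go through irreducible representations.

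The proof below stays in $L^2(G/\G)$ throughout. We bound a smooth vector $v$ by derivatives of $Uv$ along an $\Sl(2,\RR)$ containing $U$, and we apply this bound to ergodic averages along the second flow. One application gives an $L^2$ solution, and a second gives its derivatives. Besides textbook functional analysis and Lie theory, we quote Moore's ergodicity theorem, the spectral gap, and the Jacobson--Morozov lemma. All three are also used in \cite{R}, and none concerns a cohomology equation. We do not recover the sharper Sobolev estimates of \cite{FF,W1}, which are not part of the theorems above.

The statements for semisimple $G$ are in Section \ref{results}.

\section{Background, Definitions, and Statement of Results}

Throughout, $G$ is a finite product of connected noncompact simple Lie groups with finite center, $\g$ is its Lie algebra, and $\G\subset G$ is an irreducible lattice. We give $G/\G$ its invariant probability measure.

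\subsection{Cocycles}

Let a Lie group $L$ act on $G/\G$ by left translations. A \emph{cocycle} is a map $\alpha:L\times G/\G\to\RR$ with
\[
\alpha(hh',x)=\alpha(h,h'x)+\alpha(h',x).
\]
As in \cite{R}, we call $\alpha$ \emph{smooth} if it is a smooth map and each $\alpha(h,\cdot)$ is a smooth vector of $L^2(G/\G)$. It is \emph{cohomologous to a constant}, with \emph{transfer function} $P$, if there is a homomorphism $c:L\to\RR$ such that
\begin{equation}\label{coh}
\alpha(h,x)=c(h)+P(hx)-P(x).
\end{equation}

\subsection{Some standard facts}

\subsubsection{Smooth vectors}

Let $\HH$ be the space of complex functions of mean zero in $L^2(G/\G)$, and put $\pi(h)v(x)=v(h^{-1}x)$. The formula $Yv=\frac{d}{dt}\pi(\exp tY)v|_{t=0}$ defines an action of $\g$, and hence of its complexified enveloping algebra $\UU$, on the distributions on $G/\G$. All derivatives are taken in this sense. The smooth vectors of $\HH$ form the Fr\'echet space
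\[
\HH^\infty=\{v\in\HH : Dv\in\HH\text{ for all }D\in\UU\},
\]
on which $G$ acts smoothly. They are $C^\infty$ functions, by the local Sobolev embedding theorem. Each $Y\in\g$ acts on $\HH^\infty$ as the restriction of a skew-adjoint operator.

\subsubsection{Ergodicity and the spectral gap}

\begin{theorem}[Moore \cite{Moore}]\label{moore}
A subgroup of $G$ with noncompact closure acts ergodically on $G/\G$.
\end{theorem}

\begin{theorem}[Spectral gap]\label{gap}
If $S\subset G$ is a closed nonamenable subgroup, then there are a compact set $K\subset S$ and $\delta>0$ such that
$\max_{h\in K}\|\pi(h)v-v\|\ge\delta\|v\|$ for all $v\in\HH$.
\end{theorem}

This is the strong spectral gap of $G/\G$ (see \cite{KM} and the introduction of \cite{KeS}), combined with a theorem of Shalom \cite{Sh}. It is used in this form in \cite{M} and \cite{R}.

\subsubsection{Triples}

A \emph{triple} in $\g$ consists of nonzero elements $U,H,V$ with
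\[
[H,U]=2U,\qquad [H,V]=-2V,\qquad [U,V]=H.
\]
They span a subalgebra $\s\cong\Sl(2,\RR)$. The corresponding connected subgroup $S$ is closed and nonamenable, so Theorem \ref{gap} applies. Every element of $K$ is a product of a bounded number of factors $\exp tY$ with $Y\in\{U,H,V\}$ and $|t|\le1$, and for these $\|\pi(\exp tY)v-v\|\le\|Yv\|$. Hence
\begin{equation}\label{poincare}
\|v\|\le C_0\bigl(\|Uv\|+\|Hv\|+\|Vv\|\bigr)\qquad(v\in\HH^\infty).
\end{equation}
This Poincar\'e inequality is our only use of the spectral gap.

\begin{theorem}[Jacobson--Morozov; see \cite{St}]\label{JM}
If $U\in\g$ is nonzero and nilpotent, and commutes with a semisimple $X\in\g$, then there is a triple $U,H,V$ commuting with $X$.
\end{theorem}

This is the usual Jacobson--Morozov lemma, applied in the semisimple part of the centralizer of $X$.

\subsection{Main results}\label{results}

\begin{result}\label{A}
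Let $U\in\g$ be nonzero and nilpotent. Let $X\in\g$ be semisimple, with $[U,X]=0$ and with some eigenvalue of $\ad X$ off the imaginary axis. Then every smooth cocycle over the $\RR^2$-action generated by $U$ and $X$ is cohomologous to a constant, with a transfer function in $\HH^\infty$.
\end{result}

\begin{result}\label{B}
Let $U_1,H_1,V_1$ and $U_2,H_2,V_2$ be triples in $\g$ that commute with each other. Then every smooth cocycle over the $\RR^2$-action generated by $U_1$ and $U_2$ is cohomologous to a constant, with a transfer function in $\HH^\infty$.
\end{result}

\begin{result}\label{C}
With $U_1,U_2$ as in Theorem \ref{B}, let $L\subset G$ be a maximal unipotent subgroup containing $\exp(\RR U_1+\RR U_2)$. Then every smooth cocycle over the action of $L$ is cohomologous to a constant, with a transfer function in $\HH^\infty$.
\end{result}

\begin{remark}
These statements contain the three main theorems of \cite{R}. There, Theorem \ref{A} has the further hypotheses that $\G$ is cocompact and that $X$ has stable and unstable vectors in every simple factor. Theorems \ref{B} and \ref{C} have the further hypothesis that $U_1+U_2$ projects nontrivially to every simple factor. The condition $U\neq0$ is implicit in \cite{R}. The closed orbits of a geodesic flow show that it is needed.
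\end{remark}

\section{Proof of Theorem \ref{A}}

\subsection{Strategy}

We work in a setting that covers Theorems \ref{A} and \ref{B} together:
\begin{equation}\label{setting}
\begin{gathered}
U,H,V\text{ is a triple spanning }\s,\\
X\in\g\text{ commutes with }\s,\text{ and the flow of }X\text{ is ergodic.}
\end{gathered}\tag{$*$}
\end{equation}
The problem is to solve $UP=f$ and $XP=g$, given that $Xf=Ug$. If $A_T$ denotes the ergodic average along $X$, there is an explicit smooth solution for the modified data $f-A_Tf$ and $g-A_Tg$. Since $A_T$ commutes with $\s$, the error $A_Tf$ tends to zero together with its derivatives along $\s$. Lemma \ref{estimate} shows that these derivatives are all we need to control in order to pass to the limit. Averaging along $X$ is a form of the higher-rank trick of \cite{KS2}. It takes the place of Flaminio's lemma on invariant distributions in \cite{R}.

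\subsection{Restatement of the problem}\label{restate}

We recall the standard reduction to the following problem.
\begin{equation}\label{problem}
\begin{gathered}
\text{Given }f,g\in\HH^\infty\text{ with }Xf=Ug,\\
\text{find }P\in\HH^\infty\text{ with }UP=f\text{ and }XP=g.
\end{gathered}
\end{equation}
Let $a\in\RR^2$ act by $\exp(a_1U+a_2X)$, and let $\alpha$ be a smooth cocycle. Then $b(a)=\alpha(-a,\cdot)$ satisfies
\begin{equation}\label{b}
b(a+a')=b(a)+\pi(a)b(a').
\end{equation}

The map $b:\RR^2\to\CC\oplus\HH^\infty$ is smooth. This is clear if $G/\G$ is compact. In general, each Sobolev norm of $b(a)$ is finite, and is lower semicontinuous in $a$ by Fatou's lemma. By Baire's theorem it is bounded on some ball, and by \eqref{b} on every translate of that ball. We may therefore integrate \eqref{b} against a function $\phi\in C_c^\infty(\RR^2)$ of integral one. This gives
\[
b(a)=\int\phi(a'-a)\,b(a')\,da'-\pi(a)\int\phi(a')\,b(a')\,da',
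\]
and the right side is smooth in $a$.

After subtracting the homomorphism $c(a)=\int\alpha(a,x)\,dx$ from $\alpha$, we may assume that $b$ has values in $\HH^\infty$. Put $f=\partial_1b(0)$ and $g=\partial_2b(0)$. By \eqref{b}, $\partial_1b(a)=\pi(a)f$ and $\partial_2b(a)=\pi(a)g$, so $Xf=Ug$. If $P$ solves \eqref{problem}, then $b(a)=\pi(a)P-P$, because both sides vanish at $0$ and have the same derivatives. Thus the real part of $P$ satisfies \eqref{coh}.

\subsection{An inequality for triples}

For $v\in\HH^\infty$ put
\[
\|v\|_k=\sum_{n+m+j\le k}\|V^nH^mU^jv\|.
\]
These norms involve derivatives along $\s$ only. By the Poincar\'e--Birkhoff--Witt theorem, $\|Ev\|\le C\|v\|_k$ for every product $E$ of at most $k$ elements of $\s$. Here and below, constants do not depend on $v$.

For $\PSL(2,\RR)$, a sharper form of the next inequality follows from \cite{FF}. We prove it directly. The starting point is the Casimir identity that Ratner \cite{Rat} and Burger \cite{Bu} used to study correlations and horocycle averages; see also \cite{Rav}.

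\begin{lemma}\label{estimate}
For every $k\ge0$ we have $\|v\|_k\le C_k\|Uv\|_{k+3}$ on $\HH^\infty$. Consequently, for every $M\ge1$,
\begin{equation}\label{iterated}
\|v\|\le C'_M\|U^Mv\|_{3M}\qquad(v\in\HH^\infty).
\end{equation}
\end{lemma}

\begin{proof}
The Casimir element
\[
\Omega=H^2+2UV+2VU=H^2+2H+4VU
\]
is symmetric and commutes with $\s$. Since $V^nH=(H+2n)V^n$, we have for all $n\ge0$
\[
4V^{n+1}U=V^n(\Omega-H^2-2H)=\bigl(R_n-(4n+2)H\bigr)V^n,
\]
where $R_n=\Omega-H^2-4n^2-4n$. The operator $R_n$ is symmetric and commutes with the skew-symmetric operator $H$. So $\re\langle R_nu,Hu\rangle=0$ for all $u\in\HH^\infty$, and
\[
16\|V^{n+1}Uv\|^2=\|R_nV^nv\|^2+(4n+2)^2\|HV^nv\|^2.
\]
As $HV^n=V^n(H-2n)$, it follows that
\begin{equation}\label{one}
\|V^n(H-2n)v\|\le2\|V^{n+1}Uv\|\qquad(n\ge0).
\end{equation}

We eliminate $H$ by comparing consecutive values of $n$. Let $n\ge1$ and $w=(H-2n-2)v$, so that
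\[
2V^nv=V^n(H-2n)v-V^nw.
\]
The first term on the right is bounded by \eqref{one}. For the second, let $\e>0$. The inequality $|y|^n\le\e+C_{n,\e}|y|^{n+1}$ on $\RR$ and the spectral theorem for $V$ give
\[
\|V^nw\|\le\e\|w\|+C_{n,\e}\|V^{n+1}w\|.
\]
By \eqref{one} with $0$ and with $n+1$ in place of $n$,
\[
\|w\|\le2\|VUv\|+(2n+2)\|v\|,\qquad \|V^{n+1}w\|\le2\|V^{n+2}Uv\|.
\]
Altogether, with a new constant,
\begin{equation}\label{two}
\|V^nv\|\le(n+1)\e\|v\|+C_{n,\e}\|Uv\|_{n+2}\qquad(n\ge1).
\end{equation}

Insert \eqref{one} with $n=0$ and \eqref{two} with $n=1$ into the Poincar\'e inequality \eqref{poincare}. For small $\e$ the multiple of $\|v\|$ is absorbed by the left side, and we get $\|v\|\le C\|Uv\|_3$. With \eqref{two}, this gives $\|V^nv\|\le C\|Uv\|_{n+3}$ for each $n\ge0$. Replacing $v$ by $H^mU^jv$ and using $UH=(H-2)U$, we obtain
\[
\|V^nH^mU^jv\|\le C\|(H-2)^mU^j\,Uv\|_{n+3}\le C'\|Uv\|_{n+m+j+3}.
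\]
This is the first assertion. Applying it to $v,Uv,\dots,U^{M-1}v$ gives \eqref{iterated}.
\end{proof}

\subsection{A solution in $L^2$}

For real $T\ne0$ define
\[
A_T=\frac1T\int_0^T\pi(\exp tX)\,dt,\qquad
B_T=-\frac1T\int_0^T\!\!\int_0^t\pi(\exp sX)\,ds\,dt.
\]
These operators act on distributions and preserve $\HH$ and $\HH^\infty$. They commute with each other, with $X$ and with $\s$, and
\begin{equation}\label{homotopy}
B_TX=1-A_T.
\end{equation}
On $\HH$ the $A_T$ are contractions. By the mean ergodic theorem they tend strongly to $0$ as $|T|\to\infty$. Since they commute with $\s$, we also have $\|A_Tv\|_k\to0$ for all $v\in\HH^\infty$ and all $k$.

\begin{lemma}\label{existence}
Assume \eqref{setting}. If $f,g\in\HH^\infty$ and $Xf=Ug$, then there is $P\in\HH$ with $UP=f$ and $XP=g$.
\end{lemma}

\begin{proof}
Put $P_T=B_Tg\in\HH^\infty$. By \eqref{homotopy},
\[
XP_T=g-A_Tg,\qquad UP_T=B_TUg=B_TXf=f-A_Tf.
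\]
Lemma \ref{estimate} gives $\|P_T-P_{T'}\|\le C\|A_Tf-A_{T'}f\|_3$, which tends to $0$ as $T,T'\to\infty$. The limit $P$ of $P_T$ in $\HH$ solves both equations.
\end{proof}

\subsection{Smoothness of the solution; proof of Theorem \ref{A}}

The solution $P$ belongs to the vector space
\[
\MM(U,X)=\{Q\in\HH: U^NQ\in\HH^\infty\text{ and }X^NQ\in\HH^\infty\text{ for some }N\ge1\}.
\]
To differentiate elements of this space we need one algebraic identity. Let $D\in\UU$ and $N\ge1$. The derivation $\ad U$ is nilpotent on $\g$, so $(\ad U)^jD=0$ for large $j$. Left multiplication by $U$ is the sum of two commuting operators, $\ad U$ and right multiplication by $U$. Hence, for all large $M$,
\begin{equation}\label{commute}
U^MD=D'U^N,\qquad\text{where}\quad
D'=\sum_{j=0}^{M-N}\binom Mj\bigl((\ad U)^jD\bigr)U^{M-N-j}.
\end{equation}

\begin{lemma}\label{derivative}
Assume \eqref{setting}. Let $Q\in\MM(U,X)$, and let $D\in\UU$ satisfy $[X,D]=\lambda D$ for some $\lambda\in\CC$. Then $DQ\in\HH$.
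\end{lemma}

\begin{proof}
Choose $N$ with $U^NQ,X^NQ\in\HH^\infty$, and choose $M$ and $D'$ as in \eqref{commute}. By \eqref{homotopy},
\[
Q_T:=(1-A_T)^NQ=B_T^NX^NQ
\]
lies in $\HH^\infty$. It tends to $Q$ in $\HH$ as $|T|\to\infty$.

Since $[X,U]=0$, we have $[X,D']=\lambda D'$. Therefore $D'A_T=A_T^\lambda D'$, where
\[
A_T^\lambda=\frac1T\int_0^Te^{-\lambda t}\pi(\exp tX)\,dt,
\]
and so
\[
U^MDQ_T=D'(1-A_T)^NU^NQ=(1-A_T^\lambda)^ND'U^NQ.
\]
As in the Liv\v{s}ic argument of \cite{KS2,R}, we choose the direction of time to suit $\lambda$. Take $T>0$ if $\re\lambda\ge0$, and $T<0$ otherwise. Then $|e^{-\lambda t}|\le1$ for $t$ between $0$ and $T$. Since $A_T^\lambda$ commutes with $\s$, it is then a contraction for each norm $\|\cdot\|_k$. Applying \eqref{iterated} to the smooth vector $DQ_T$ gives
\[
\|DQ_T\|\le C'_M\,2^N\,\|D'U^NQ\|_{3M}.
\]
The right side is finite and independent of $T$. So $DQ_T$ converges weakly in $\HH$ along some sequence with $|T|\to\infty$. The limit is $DQ$, because $DQ_T\to DQ$ as distributions.
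\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The group $\Ad(\exp\RR X)$ is unbounded, so Theorems \ref{moore} and \ref{JM} place us in the setting \eqref{setting}. Given $f$ and $g$ as in \eqref{problem}, Lemma \ref{existence} provides a solution $P\in\MM(U,X)$. Since $X$ is semisimple, $\g\otimes\CC$ has a basis of eigenvectors of $\ad X$. The monomials in this basis span $\UU$ and are again eigenvectors of $\ad X$. By Lemma \ref{derivative}, $DP\in\HH$ for every $D\in\UU$. Thus $P\in\HH^\infty$.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

\subsection{Strategy}

The flows of $U_1$ and $U_2$ are ergodic by Theorem \ref{moore}. So \eqref{setting} holds both for $(U,X)=(U_1,U_2)$ and for $(U,X)=(U_2,U_1)$, and the two choices give the same space $\MM=\MM(U_1,U_2)$. Lemma \ref{derivative} now provides derivatives in the directions that commute with $U_1$ or with $U_2$. These derivatives lie in $\MM$ again. We can therefore take them repeatedly and in any order, and brackets require no regularity theorem. The use of highest weight vectors to reach all of $\g$ is taken from \cite{R}.

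\subsection{Two commuting triples}

\begin{proof}[Proof of Theorem \ref{B}]
By Section \ref{restate} and Lemma \ref{existence}, it suffices to show that $\MM\subset\HH^\infty$. Consider the Lie subalgebra
\[
\LL=\{Y\in\g:Y\MM\subset\MM\}.
\]
Suppose that $Y\in\g$ commutes with $U_1$ or with $U_2$, and let $Q\in\MM$. Lemma \ref{derivative} with $\lambda=0$ gives $YQ\in\HH$. By \eqref{commute}, applied to $U_1$ and to $U_2$, both $U_1^MYQ$ and $U_2^MYQ$ lie in $\HH^\infty$ for large $M$. Hence $YQ\in\MM$, and so $Y\in\LL$.

In particular $\LL$ contains $\ker(\ad U_1)$. It also contains $V_1$, which commutes with $U_2$. A finite-dimensional $\Sl(2,\RR)$-module is spanned by its highest weight vectors and their images under powers of the lowering operator, so
\[
\g=\sum_{j\ge0}(\ad V_1)^j\ker(\ad U_1)\subset\LL.
\]
Therefore $\UU\MM\subset\MM\subset\HH$, which means that $\MM\subset\HH^\infty$.
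\end{proof}

\subsection{Maximal unipotent subgroups}

This last step is the argument of \cite{R}, included for completeness.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\alpha$ be a smooth cocycle over $L$. Theorem \ref{B} gives a transfer function $P\in\HH^\infty$ for its restriction to $L_0=\exp(\RR U_1+\RR U_2)$. The cocycle
\[
\beta(h,x)=\alpha(h,x)-P(hx)+P(x)
\]
is then independent of $x$ for $h\in L_0$. For commuting $h,h'\in L$, the cocycle identity gives
\[
\beta(h,h'x)-\beta(h,x)=\beta(h',hx)-\beta(h',x).
\]
So if $\beta(h',\cdot)$ is constant, the continuous function $\beta(h,\cdot)$ is invariant under $h'$. Since $L_0$ is ergodic, $\beta(h,\cdot)$ is constant for every $h$ in the center of $L$. This center contains a nontrivial unipotent one-parameter subgroup, so it is ergodic by Theorem \ref{moore}. The same identity now shows that $\beta(h,\cdot)$ is a constant $c(h)$ for every $h\in L$. The cocycle identity makes $c$ a homomorphism, and \eqref{coh} follows.
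\end{proof}

\subsection{The simple case}

Every lattice in a simple group is irreducible, and an embedded product of two covers of $\SL(2,\RR)$ provides two commuting triples. So Theorems A$'$, B$'$ and C$'$ are special cases of Theorems \ref{A}, \ref{B} and \ref{C}.

\end{document}
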